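\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spatial asymptotic of the stochastic heat equation with superlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

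\begin{abstract}
We find the height of the tallest peaks of the solution to
$\partial_tu=\frac12\Delta u+u^\beta\dot W$ on the whole space, for $\beta>1$ below the critical exponent. The noise is white in time. In space it is either white, in dimension one, or correlated by a Riesz kernel. For space-time white noise and $1<\beta<3/2$ the results are as follows. Every non-negative continuous initial datum, whatever its growth, gives a unique non-negative global solution, whose mean is at most $Ct^{-1/(4\beta-4)}$. If the datum is bounded away from zero, then $\PP(u(t,x)>h)\asymp h^{-(4\beta-3)}$. The maximum over $|x|\le R$ is of order $R^{1/(2\beta-1)}$ at a fixed time and of order $R^{1/(3-2\beta)}$ over a time interval, and an integral test describes its almost sure upper envelope. The exponents are determined by a constant flux of mass towards small scales.
\end{abstract}
\maketitle

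\section{Introduction}\label{sec:intro}

The subject of this paper is the equation
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u^\beta\,\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
for $t\ge0$ and $x\in\RR^\ell$. The initial datum $u_0$ is a non-negative continuous function, and $W$ is a centered Gaussian noise with
\[
\EE[W(\varphi)W(\psi)]=\int_0^\infty\iint_{\RR^{2\ell}}\varphi(s,x)\psi(s,y)\gamma(x-y)\,dx\,dy\,ds .
\]
Two hypotheses are in force in all our results.
\begin{enumerate}[(H.1)]
\item Either $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha<2\wedge\ell$, or $\ell=1$ and $\gamma=\delta_0$. In the second case we put $\alpha=1$.
\item $1<\beta<1+\dfrac{2-\alpha}{2\ell}$.
\end{enumerate}

To describe earlier work, let $\dot W$ be a space-time white noise and replace $u^\beta$ by a coefficient $\sigma(u)$. Conus, Joseph and Khoshnevisan \cite{CJK} showed that the growth of $\sup_{|x|\le R}u(t,x)$ depends strongly on $\sigma$. For $u_0\equiv1$ it is of order $\sqrt{\log R}$ when $\sigma$ is bounded away from $0$ and $\infty$, while its logarithm is of order $(\log R)^{2/3}$ when $\sigma(u)=u$. In the linear case X.~Chen \cite{Ch} proved that
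\begin{equation}\label{chen}
\lim_{R\to\infty}(\log R)^{-2/3}\log\sup_{|x|\le R}u(t,x)=\frac34\Big(\frac{2t}3\Big)^{1/3}\quad\text{a.s.}
\end{equation}
Correlated noises are treated in \cite{CJKS,Ch}. Huang and L\^e \cite{HL} conjectured that such limits hold for general initial data once $u$ is divided by $p_t*u_0$, and obtained results in that direction for compactly supported data. See also \cite{Pu1}, and \cite{Pu2} for the spatial minimum. Upper bounds for sublinear $\sigma$ are given in \cite{CX}. In all these works $\sigma$ grows at most linearly, and the solution has moments of all positive orders.

We answer the same question on the other side of the linear model. On a bounded domain, Mueller \cite{Mu1} proved that \eqref{SHE} with white noise has global solutions for $\beta<3/2$. They can explode for $\beta>3/2$ \cite{MS,Mu2}, and they do not explode for $\beta=3/2$ \cite{Sa}; see \cite{SZ} for recent work with a drift. On the whole space, the existence theorems known to us need data that are integrable in some sense \cite{Kr,CHa,CH2,CFHS}, or coefficients of essentially linear growth \cite{FKN}. The peaks are the obstacle. When $u_0\equiv1$ the solution should be unbounded at every positive time, so it cannot be stopped when its supremum reaches a given level. As far as we know, even its existence was open for every $\beta>1$.

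All results are expressed through the scaling exponent
\begin{equation}\label{kappa}
\kappa=\frac{2-\alpha}{2(\beta-1)} .
\end{equation}
Hypothesis (H.2) says that $\ell<\kappa<\infty$. A solution always means a non-negative continuous weak solution, with no growth or moment condition (Definition \ref{def:sol}). We write $p_t$ for the heat kernel.

\begin{theorem}\label{thm:wp}
For every non-negative continuous $u_0$, equation \eqref{SHE} has a pathwise unique global solution. It is non-decreasing in $u_0$, and
\begin{equation}\label{mean}
\EE u(t,x)\le\min\{p_t*u_0(x),\,Ct^{-\kappa/2}\},
\end{equation}
where $C$ depends only on $\ell,\alpha,\beta$. If $u_0\equiv a>0$, then $\EE u(t,x)<a$ for all $t>0$.

There is also a stationary continuous random field $U$ on $\RR^\ell$, with $0<\EE U(0)<\infty$, which has the following property. Whenever $\inf u_0>0$, the field $t^{\kappa/2}u(t,\sqrt t\,\cdot)$ converges in law to $U$ in $C(\RR^\ell)$, and $t^{\kappa/2}\EE u(t,x)\to\EE U(0)$, as $t\to\infty$.
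\end{theorem}

Thus the noise alone brings the solution down from infinity. The mean, which is formally conserved, starts to decrease at once. This loss determines the tails. Put
\begin{equation}\label{thetas}
\theta_0=\frac{\kappa+2}{\kappa},\qquad
\theta_1=\frac{\kappa+2-\ell}{\kappa},\qquad
\theta_2=\frac{\kappa-\ell}{\kappa}.
\end{equation}

\begin{theorem}\label{thm:tail}
There is $C=C(\ell,\alpha,\beta)$ such that every solution satisfies
\[
\PP(u(t,x)>h)\le Ct^{-1-\kappa/2}h^{-\theta_0}\qquad\text{for all }t,h>0,\ x\in\RR^\ell .
\]
If $\inf u_0>0$, then for each $t>0$ there is $c>0$ such that $\PP(u(t,x)>h)\ge ch^{-\theta_0}$ for all $h\ge1$ and $x\in\RR^\ell$. In that case $u(t,x)$ has a finite moment of order $m>0$ if and only if $m<\theta_0$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:peak}
Assume that $\inf u_0>0$. Let $I\subset(0,\infty)$ be either a single point, with $\theta=\theta_1$, or a compact interval of positive length, with $\theta=\theta_2$. Put $u_R^*=\sup_{t\in I,\,|x|\le R}u(t,x)$.
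\begin{enumerate}[\upshape(i)]
\item There are $c,C>0$ such that, for all $R,h\ge1$,
\[
c\,(1\wedge R^\ell h^{-\theta})\le\PP(u_R^*>h)\le C\,(1\wedge R^\ell h^{-\theta}).
\]
\item Both $R^{-\ell/\theta}u_R^*$ and its reciprocal are bounded in probability as $R\to\infty$, and
\[
\lim_{R\to\infty}\frac{\log u_R^*}{\log R}=\frac\ell\theta\quad\text{a.s.}
\]
\item Let $f$ be positive and non-decreasing. Almost surely, $\limsup_{R\to\infty}u_R^*/f(R)$ equals $0$ if $\int_1^\infty R^{\ell-1}f(R)^{-\theta}dR$ converges, and equals $\infty$ if this integral diverges.
\end{enumerate}
\end{theorem}

\begin{example}
For space-time white noise, (H.2) is Mueller's range $1<\beta<3/2$, and
\[
\theta_0=4\beta-3,\qquad\theta_1=2\beta-1,\qquad\theta_2=3-2\beta .
\]
The counterpart of \eqref{chen} is therefore that, almost surely,
\[
\sup_{|x|\le R}u(t,x)=R^{\frac1{2\beta-1}+o(1)},\qquad
\sup_{1\le t\le2,\,|x|\le R}u(t,x)=R^{\frac1{3-2\beta}+o(1)} .
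\]
A stronger nonlinearity gives lower peaks at a fixed time. It gives higher peaks at exceptional times, and their exponent diverges at the explosion threshold $3/2$. In contrast with the linear model of \cite{HL}, there is no normalization by $p_t*u_0$, which may even be infinite.
\end{example}

The exponents have a simple heuristic explanation. By scaling, a peak of height $r^{-\kappa}$ has width $r$, lifetime $r^2$ and mass $r^{\ell-\kappa}$. Suppose that the lost mass passes through every scale $r$ at the same rate. Then there are about $r^{\kappa-\ell}$ such peaks per unit volume of space-time. Of these, $r^{\kappa+2-\ell}$ per unit volume of space are present at a given time, and a given point is covered with probability $r^{\kappa+2}$. This gives \eqref{thetas}. Such reasoning is known in physics as a constant flux relation \cite{CRZ}.

We prove it by two inequalities. Proposition \ref{prop:flux} shows that large local masses must dissipate, which limits how often they occur. Proposition \ref{prop:small} shows that almost nothing is lost where the local mass is small, so that the observed loss forces peaks at every scale.

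Several ingredients come from earlier work. Lemma \ref{lem:sup} is a local form of the interpolation between mass and supremum used in \cite{Mu1,Kr,Sa}. Lower bounds on the quadratic variation of the mass were used in \cite{MS,Mu2} to prove explosion. Loss of mean is classical for the diffusion $dX=X^\beta dB$; see \cite{CHo}. Uniqueness without conditions at infinity parallels a theorem of Brezis \cite{Br} for equations with absorption. The combination of scaling and comparison in \eqref{mono} is due to B\'enilan and Crandall \cite{BC}. We also use the normalization by the heat kernel from \cite{HL}, and spatial localization in the spirit of \cite{CJK,CJKS}.

Our estimates are sharp up to constant factors, which we do not identify. We do not treat the critical value of $\beta$. The conjecture of \cite{HL} concerns $\beta=1$ and is not addressed here.

Section \ref{sec:prelim} fixes the notation and proves a local comparison estimate. Section \ref{sec:wp} contains the existence and uniqueness proof. The flux inequality is derived in Section \ref{sec:flux}, and the one-point tails in Section \ref{sec:tail}. In Section \ref{sec:space} we bound the spatial maximum from above and from below, and complete the proofs of the three theorems.

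\section{Preliminaries}\label{sec:prelim}

We write $\ip fg=\int fg$, $B(x,r)$ for the open ball, $B_r=B(0,r)$, and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. The positive and negative parts of $v$ are $v_+$ and $v_-$. Constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on $\ell,\alpha,\beta$ and on auxiliary exponents $k,m$. We set
\[
\nu=1+\frac\kappa2,\qquad \cM_x(f)=\int_{\RR^\ell}e^{-|y-x|}f(y)\,dy,\qquad
\Theta_k(v)=v\wedge v^k\quad(k>1).
\]
The function $\Theta_k$ satisfies $\Theta_k(2v)\le2^k\Theta_k(v)$ and is comparable to the convex function $\int_0^v(1\wedge r^{k-1})dr$. So it obeys Jensen's inequality up to a constant. We fix a smooth radially non-increasing function $\eta$, equal to $1$ on $B_1$ and to $0$ outside $B_2$.

Let $\|f\|_\HH^2=\iint f(x)f(y)\gamma(x-y)\,dx\,dy$. Since $\gamma\ge0$, we have $\|f\|_\HH\le\|g\|_\HH$ whenever $|f|\le g$. Moreover,
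\begin{equation}\label{HLS}
\|p_t\|_\HH=Ct^{-\alpha/4},\qquad \|f\|_\HH\le C\|f\|_{L^q}\quad\text{with}\quad\frac1q=1-\frac\alpha{2\ell}.
\end{equation}
For the Riesz kernel the second estimate is the Hardy--Littlewood--Sobolev inequality. In the other direction,
\begin{equation}\label{lowH}
\|f\|_\HH\ge c\int f\qquad\text{if $f\ge0$ vanishes outside a ball of radius }2 .
\end{equation}
The noise is adapted to a filtration $(\cF_t)$, and its increments after time $t$ are independent of $\cF_t$. For predictable $f$, the integral $\int_0^t\int f\,W(ds,dy)$ is a continuous local martingale with quadratic variation $\int_0^t\|f(s)\|_\HH^2ds$, provided the latter is finite \cite{Da}.

\begin{definition}\label{def:sol}
Let $g$ be a predictable field dominated by a continuous adapted one. A continuous adapted field $u$, with $u(0)$ deterministic, is \emph{driven by} $g$ if
\[
\ip{u(t)}\varphi=\ip{u(0)}\varphi+\frac12\int_0^t\ip{u(s)}{\Delta\varphi}\,ds+\int_0^t\!\int\varphi(y)g(s,y)\,W(ds,dy)
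\]
for all $t\ge0$ and $\varphi\in C_c^\infty(\RR^\ell)$. If this is required only for $\varphi\in C_c^\infty(O)$ and $t\le\tau$, we say that $u$ is driven by $g$ \emph{in $O$ up to $\tau$}. A \emph{solution} of \eqref{SHE} is a non-negative field $u$ with $u(0)=u_0$ which is driven by $u^\beta$.
\end{definition}

Define $S_\lambda u(t,x)=\lambda^\kappa u(\lambda^2t,\lambda x)$. By \eqref{kappa}, if $u$ is driven by $g$, then $S_\lambda u$ is driven by $\lambda^{\kappa\beta}g(\lambda^2t,\lambda x)$ with respect to a copy of $W$. So $S_\lambda$ preserves each of the relations $g=u^\beta$, $|g|\le u^\beta$ and $g\ge u^\beta$.

Let $\psi(s,y)$ be smooth with bounded spatial support. Testing with $\psi(s,y)p_{t-s}(x-y)$ gives the local mild form
\begin{gather}
(\psi u)(t,x)=p_t*(\psi u)(0)(x)+Q(t,x)+\int_0^t\!\int p_{t-s}(x-y)\,\psi g\,W(ds,dy),\label{mild}\\
Q(t,x)=\int_0^t\!\int\Big[p_{t-s}(x-y)\big(\partial_s\psi+\tfrac12\Delta\psi\big)+\nabla_yp_{t-s}(x-y)\cdot\nabla\psi\Big]u\,dy\,ds.\notag
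\end{gather}
It yields a standard \emph{compactness principle}. Let $u_j\ge0$ be driven by $g_j$ with $|g_j|\le u_j^\beta$. Suppose that on each compact set the suprema of the $u_j$ are bounded in probability, and that the initial data eventually agree there. After stopping, Kolmogorov's criterion applied to \eqref{mild} shows that $(u_j)$ is tight for local uniform convergence. Hence pointwise convergence in probability implies local uniform convergence in probability. On $(0,\infty)\times\RR^\ell$ no assumption on the initial data is needed.

We approximate \eqref{SHE} by means of the Lipschitz coefficients $\sigma_n(v)=(v_+\wedge n)^\beta$. For bounded $u_0$, let $u_n$ be the unique mild solution with coefficient $\sigma_n$. It is continuous, non-negative and non-decreasing in $u_0$, and its moments are bounded on $[0,T]\times\RR^\ell$ \cite{Da,Sh,CH1}. The mild form shows that $\EE u_n(t)=p_t*u_0$ and that $\ip{u_n(t)}{p_{T-t}(x-\cdot)}$, $t<T$, is a martingale. If $u_0$ has compact support, then $\int u_n(t)$ is a continuous martingale with quadratic variation $\int_0^t\|\sigma_n(u_n(s))\|_\HH^2ds$.

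The point of the next lemma is that its constant does not depend on $\sigma$.

\begin{lemma}\label{lem:kato}
Let $\sigma(y,v)$ be measurable and locally Lipschitz in $v$, uniformly in $y$, with $\sigma(y,0)=0$. Let $D\ge1$, and let $u$ and $v$ be driven by $\sigma(\cdot,u)$ and $\sigma(\cdot,v)$ in $B(x,2D)$ up to a stopping time $\tau$. Then $w=(u-v)_+$ satisfies, for $0<t\le1$,
\begin{equation}\label{kato}
\EE[w(t,x);\tau\ge t]\le p_t*w(0)(x)+Ce^{-D^2/16}\int_0^t\EE\cM_x(w(s))\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By further stopping and monotone convergence, we may assume that $u,v$ are bounded in $O=B(x,2D)$ up to $\tau$. Then $u-v$ is driven there by $b\,(u-v)$, with $b$ bounded and predictable. Set $b=0$ outside $[0,\tau]\times O$. Take $\zeta\in C_c^\infty(O)$ equal to $1$ near the closure of $O'=B(x,3D/2)$. Put $z(t)=\zeta\,(u-v)(t)$ for $t\le\tau$, and $z(t)=p_{t-\tau}*z(\tau)$ for $t>\tau$.

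\textbf{Step 1.} In this step constants may depend on all these choices. We show that, for small $\delta$ and $y\in O'$,
\begin{equation}\label{onestep}
\EE[z_+(s+\delta,y)\mid\cF_s]\le p_\delta*z_+(s)(y)+C\delta^2 .
\end{equation}
Condition on $\cF_s$ and shift time so that $s=0$. By \eqref{mild}, on $[0,\delta]$ we have
\[
z=h_1-h_2+Q+\cI z,\qquad \cI f(r,y)=\int_0^r\!\int p_{r-r'}(y-y')\,bf\,W(dr',dy').
\]
Here $h_1(r)=p_r*z_+(0)$ and $h_2(r)=p_r*z_-(0)$, while
\[
|Q|\le Ch_3,\qquad h_3(r,y)=\exp\big(-\operatorname{dist}(y,\operatorname{supp}\nabla\zeta)/\sqrt\delta\big).
\]
Let $h$ be one of $1,h_1,h_2,h_3$, discarding any that vanishes identically. For $0<r'<r\le\delta$,
\[
\|p_{r-r'}(y-\cdot)h(r',\cdot)\|_\HH\le C\big(r'(r-r')/r\big)^{-\alpha/4}h(r,y).
\]
For $1$ and $h_3$ this follows from \eqref{HLS} and $p_r(y)e^{|y|/\sqrt\delta}\le Cp_{2r}(y)$. For $h_1$ and $h_2$ it follows from Minkowski's inequality and the identity
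\[
p_{r-r'}(y-y')\,p_{r'}(y'-y'')=p_r(y-y'')\,p_{r'(r-r')/r}\big(y'-y''-\tfrac{r'}r(y-y'')\big).
\]
By Burkholder's inequality, $\cI$ has operator norm at most $C\delta^{(2-\alpha)/4}$ for each of the norms $\sup_{0<r\le\delta,\,y}\|f(r,y)\|_m/h(r,y)$, $m\ge2$. Consequently
\[
z=Z_1-Z_2+Z_3,\qquad Z_i=\sum_{j\ge0}\cI^jh_i\quad(i=1,2),\qquad Z_3=\sum_{j\ge0}\cI^jQ .
\]
On $O'$ we have $\|Z_3\|_m\le Ch_3\le C\delta^2$. For $i=1,2$ we have $\EE Z_i=h_i$ and, if $m$ is large,
\[
\EE(Z_i)_-\le h_i\,\EE|Z_i/h_i-1|^m\le C\delta^{m(2-\alpha)/4}\le C\delta^2 .
\]
Since $z_+\le Z_1+(Z_1)_-+(Z_2)_-+|Z_3|$, this proves \eqref{onestep}.

\textbf{Step 2.} Let $\varphi(s,y)\ge0$ be smooth and supported in $O'$ in space. Integrate \eqref{onestep} against $\varphi$, sum over a time partition and let its mesh tend to zero. We find that the bounded continuous process
\[
\ip{z_+(r)}{\varphi(r)}-\int_0^r\ip{z_+(s)}{(\partial_s+\tfrac12\Delta)\varphi(s)}\,ds,\qquad r\le t,
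\]
is a supermartingale. Choose $\varphi(s,y)=\zeta_1(y)p_{t+\epsilon-s}(x-y)$, where $0<\epsilon\le1$ and $\zeta_1\in C_c^\infty(O')$ has values in $[0,1]$, equals $1$ on $B(x,D)$, and has its first two derivatives bounded uniformly in $D$. Then
\[
|(\partial_s+\tfrac12\Delta)\varphi|\le C\1_{|y-x|\ge D}\,e^{-|y-x|^2/8}\le Ce^{-D^2/16}e^{-|y-x|},
\]
with $C$ depending only on $\ell$. Stop at $t\wedge\tau$, let $\epsilon\downarrow0$ and apply Fatou's lemma.
\end{proof}

\section{Local bounds and well-posedness}\label{sec:wp}

We first show that local mass controls local height. This is where the upper bound in (H.2) enters.

\begin{lemma}\label{lem:sup}
There are $n_0,b\ge1$ with the following property. Let $u\ge0$ be driven by $g$, with $|g|\le u^\beta$. Let $O$ be a ball, and let $\zeta:[0,1]\times\RR^\ell\to[0,1]$ be smooth and supported in $[0,1]\times O$, with $|\partial_t\zeta|+|\nabla\zeta|+|\Delta\zeta|\le C_0$. Put $\psi=\zeta^{n_0}$. If $\tau\le1$ is a stopping time and $\int_Ou(t)\le K$ for $t\le\tau$, then for all $m\ge1$
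\[
\Big\|\sup_{t\le\tau}\|(\psi u)(t)\|_{L^\infty}\Big\|_m\le C\big(\|(\psi u)(0)\|_{L^\infty}+K+K^b\big).
\]
The constant may depend on $C_0$ but not on $O$.
\end{lemma}

\begin{proof}
Choose $a$ with $\beta-1<1/a<(2-\alpha)/(2\ell)$. Then $a>\ell$ and $a\ge q$. Take an integer $n_0\ge2a$, and put $H=\sup_{t\le\tau}\|(\psi u)(t)\|_{L^\infty}$. After an additional stopping we may assume that $H$ is bounded. For $t\le\tau$,
\[
\|\zeta^{n_0-2}u(t)\|_{L^a}\le H^{1-1/a}K^{1/a},\qquad \|\psi g(t)\|_{L^a}\le H^{\beta-1/a}K^{1/a}.
\]
The norm of $\nabla p_r$ in the dual of $L^a$ is $Cr^{-1/2-\ell/(2a)}$, which is integrable at $0$. So the term $Q$ in \eqref{mild} is at most $CH^{1-1/a}K^{1/a}$ in absolute value for $t\le\tau$.

Let $f=\psi g\1_{[0,\tau]}$, and let $Z$ be its stochastic convolution. Fix $\delta>0$ with $2\delta<1-\alpha/2-\ell/a$. The factorization formula \cite{DZ} reads
\begin{gather*}
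Z(t)=c_\delta\int_0^t(t-s)^{\delta-1}p_{t-s}*Y(s)\,ds,\\
Y(s,x)=\int_0^s\!\int(s-r)^{-\delta}p_{s-r}(x-y)f(r,y)\,W(dr,dy).
\end{gather*}
We may assume that $m>\max\{2,a,(\ell+2)/(2\delta)\}$. Young's inequality gives
\[
\|(p_r^q*|f|^q)^{1/q}\|_{L^m}\le Cr^{-\frac\alpha4-\frac\ell2(\frac1a-\frac1m)}\|f\|_{L^a}.
\]
Together with \eqref{HLS} and the inequalities of Burkholder and Minkowski, this yields, for $s\le1$,
\[
\EE\|Y(s)\|_{L^m}^m\le C\,\EE\Big(\int_0^s(s-r)^{-2\delta-\frac\alpha2-\frac\ell a}\|f(r)\|_{L^a}^2dr\Big)^{m/2}
\le C\,\EE\big(H^{\beta-1/a}K^{1/a}\big)^m .
\]
By H\"older's inequality, $\sup_{t\le1}\|Z(t)\|_{L^\infty}^m\le C\int_0^1\|Y(s)\|_{L^m}^mds$. Therefore
\[
\|H\|_m\le\|(\psi u)(0)\|_{L^\infty}+CK^{1/a}\big(\|H\|_m^{1-1/a}+\|H\|_m^{\beta-1/a}\big).
\]
Both exponents are less than one. The claim follows with $b=1/(1-a(\beta-1))$.
\end{proof}

The lower bound in (H.2) has the opposite use: it makes a large mass fluctuate quickly. Fix $\phi=\eta^{n_1}$, where the integer $n_1$ is so large that $\phi+|\nabla\phi|+|\Delta\phi|\le C\phi^{1/\beta}$. Let $u\ge0$ be driven by $g\ge u^\beta$, and put
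\[
M(t,y)=\ip{u(t)}{\phi(\cdot-y)},\qquad V(t,y)=\|\phi(\cdot-y)g(t)\|_\HH^2 .
\]
We omit $y$ when $y=0$. For fixed $y$, the process $M$ is a continuous semimartingale with drift $\frac12\Delta M\,dt$ and quadratic variation $V\,dt$. By H\"older's inequality and \eqref{lowH},
\begin{equation}\label{MV}
M+|\nabla M|+|\Delta M|\le C\ip{u^\beta}{\phi(\cdot-y)}^{1/\beta}\le CV^{1/(2\beta)} .
\end{equation}
Since $\phi$ is radially non-increasing, we also have
\begin{equation}\label{massup}
\ip{S_\lambda u(t/\lambda^2)}\phi=\lambda^{\kappa-\ell}\ip{u(t)}{\phi(\cdot/\lambda)}\ge\lambda^{\kappa-\ell}M(t),\qquad\lambda\ge1 .
\end{equation}

\begin{lemma}\label{lem:log}
If $u\ge0$ is driven by $g\ge u^\beta$, then $\log(1+M(t,y))-Ct$ is a supermartingale.
\end{lemma}

\begin{proof}
Put $v=\sqrt V/(1+M)$. By It\^o's formula and \eqref{MV}, the drift of $\log(1+M)$ is at most $Cv^{1/\beta}-v^2/2$, which is bounded above. A local supermartingale that is bounded below on finite time intervals is a supermartingale.
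\end{proof}

\begin{proposition}\label{prop:wp}
For every $u_0$ there is a unique solution $u$. It is non-decreasing in $u_0$ and satisfies $\EE u(t)\le p_t*u_0$. If $u_0$ is bounded, then $u_n\to u$ locally uniformly in probability. In general, $u$ is the increasing limit of the solutions with data $u_0\wedge j$.
\end{proposition}

\begin{proof}
By scaling it suffices to work on the time interval $[0,1]$.

\textbf{Step 1: bounded data.} The non-negative martingale $\ip{u_n(t)}{p_{2-t}}$ shows that $\sup_{t\le1}\int_Ou_n(t)$ is bounded in probability, for each ball $O$. By Lemma \ref{lem:sup}, so is the supremum of $u_n$ on each compact set.

Let $n\le n'$, and let $\tau$ be the first time at which $u_{n'}$ reaches $n$ on the closure of $B(x,2D)$. Then $\PP(\tau<1)\to0$ as $n\to\infty$, uniformly in $n'$. Lemma \ref{lem:kato} with $\sigma=\sigma_n$ gives
\[
\EE[|u_n-u_{n'}|(t,x);\tau\ge1]\le Ce^{-D^2/16}\|u_0\|_{L^\infty}.
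\]
Since $D$ is arbitrary, $u_n(t,x)$ converges in probability. By the compactness principle the convergence is locally uniform, so the limit $u$ is a solution. Fatou's lemma gives $\EE u(t)\le p_t*u_0$.

If $v$ is any solution with $v(0)\ge u_0$, then $\EE(u-v)_+\le\EE u\le\|u_0\|_{L^\infty}$. Letting $D\to\infty$ in \eqref{kato} shows that $u\le v$.

\textbf{Step 2: general data.} The solutions $u^{(j)}$ just constructed from $u_0\wedge j$ increase with $j$. By Lemma \ref{lem:log}, the variables $\sup_{t\le1}\int_Ou^{(j)}(t)$ are bounded in probability. Lemma \ref{lem:sup} and the compactness principle show that $u=\lim_ju^{(j)}$ is a solution. It inherits monotonicity and the bound on the mean.

\textbf{Step 3: uniqueness.} Any solution $v$ with datum $u_0$ dominates every $u^{(j)}$. Hence $w=v-u$ is non-negative. It is driven by $v^\beta-u^\beta\ge w^\beta$, and $w(0)=0$. Apply Lemma \ref{lem:log} to $S_\lambda w$ and use \eqref{massup}:
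\[
\EE\log\big(1+\ip{w(t)}\phi\big)\le Ct/\lambda^2\qquad\text{for all }\lambda\ge1 .
\]
The same holds for the translates of $\phi$. Thus $w=0$.
\end{proof}

The solution is a functional of the noise, so it is also unique in law. Conditionally on $\cF_s$, the field $u(s+\cdot)$ is a solution with initial datum $u(s)$. We will use this Markov property to apply our estimates from time $s$ on.

\section{The flux of mass}\label{sec:flux}

Let $u^a$ be the solution with $u_0\equiv a>0$. It is stationary in space. Put $e_a(t)=\EE u^a(t,0)$. By Proposition \ref{prop:wp} and the Markov property, $e_a$ is non-increasing. By Fatou's lemma, $e_a(0+)=a$. Scaling and comparison give
\begin{equation}\label{mono}
S_\lambda u^a\overset{\rm law}=u^{\lambda^\kappa a}\quad(\lambda>0),\qquad u^{\lambda^\kappa a}\ge u^a\quad(\lambda\ge1).
\end{equation}
Every solution is bounded by $\lim_{a\to\infty}u^a$. So upper bounds for $u^a$ that are uniform in $a$ extend to all solutions.

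\begin{proposition}\label{prop:flux}
There is $A\ge1$ with the following property. Let $F(0)=0$ and $F'(v)=1\wedge(A/v)^{\beta-1}$. Then, for $u=u^a$ and $0\le s\le t$,
\begin{equation}\label{flux}
\EE F(M(t))+c\int_s^t\EE[M(r)^\beta;M(r)>A]\,dr\le\EE F(M(s)).
\end{equation}
The constants $A$ and $c$ do not depend on $a$.
\end{proposition}

\begin{proof}
The function $F$ is concave, $0\le F(v)\le v$, and $F'$ is Lipschitz, with
\[
|F''(v)|=(\beta-1)A^{\beta-1}v^{-\beta}\1_{v>A}.
\]
Apply It\^o's formula and localize. Since $\EE|\Delta M|\le Ca$, Fatou's lemma and dominated convergence give
\[
\EE F(M(t))+\frac12\int_s^t\EE[|F''(M)|V]\,dr\le\EE F(M(s))+\frac12\int_s^t\EE[F'(M)\Delta M]\,dr<\infty .
\]
Let $\varphi\in C_c^\infty(\RR^\ell)$ be a probability density. Integrating by parts in $y$,
\[
\int\varphi\,F'(M)\Delta M=\int\varphi\,|F''(M)||\nabla M|^2-\int F'(M)\nabla M\cdot\nabla\varphi .
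\]
The last integral has mean zero, because $\EE[F'(M)\nabla M]$ is finite and independent of $y$. Hence
\[
\EE[F'(M)\Delta M]=\EE[|F''(M)||\nabla M|^2].
\]
By \eqref{MV}, on $\{M>A\}$ we have $|\nabla M|^2\le CV^{1/\beta}\le CA^{2-2\beta}V$. Choose $A$ so that this is at most $V/2$. The gradient term is then absorbed by the left-hand side. Finally, $|F''(M)|V\ge cM^\beta\1_{M>A}$, again by \eqref{MV}.
\end{proof}

\begin{proposition}\label{prop:mean}
Every solution satisfies $\EE u(t,x)\le Ct^{-\kappa/2}$. Moreover, $e_a(t)<a$ for all $a,t>0$.
\end{proposition}

\begin{proof}
Let $u=u^a$ and $G(t)=\EE F(M(t))$. Jensen's inequality gives
\[
\EE[M^\beta;M>A]\ge(\EE M-A)_+^\beta\ge(G-A)_+^\beta .
\]
By \eqref{flux}, $G$ is non-increasing and spends time at most $C2^{-j(\beta-1)}$ in $(A+2^j,A+2^{j+1}]$. These times are summable over $j\ge0$, so $G(1)\le C$ uniformly in $a$. Using \eqref{flux} again, we get $\int_1^2(\EE M(r)-A)_+^\beta dr\le C$. Since $\EE M=e_a\int\phi$ is non-increasing, $e_a(2)\le C$. The first claim follows by scaling.

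Suppose now that $e_a(t)=a$. In the rest of the proof constants may depend on $a$ and $t$, but not on $m$. For $s\le t/2$, the two sides of
\[
\EE[u(t,0)\mid\cF_s]\le p_{t-s}*u(s)(0)
\]
have the same mean, so they are equal. The left-hand side is at most $C$ by the first claim. By continuity, there is a constant $K$ such that almost surely $M(s)\le K$ for all $s\le t/2$.

Put $X=(M-M(0)/2)_+$. On $\{X>0\}$, \eqref{MV} gives $V\ge c$ and $X|\Delta M|\le CV$. For large $m$, the drift of $X^m$ on $[0,t/2]$ is therefore at least
\[
\tfrac m2(m-1-C)X^{m-2}V\ge cm^2X^m .
\]
Thus $e^{-cm^2s}X(s)^m$ is a bounded submartingale, and $K^m\ge(M(0)/2)^me^{cm^2t/2}$. This is false for large $m$.
\end{proof}

The flux inequality is averaged in time and sees only masses above $A$. Scaling removes both restrictions.

\begin{proposition}\label{prop:mass}
Let $k>k_0:=(\kappa+2)/(\kappa-\ell)$. Every solution satisfies
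\[
\EE\,\Theta_k\big(\cM_x(u(t))\big)\le Ct^{-\nu}\qquad\text{for all }t>0,\ x\in\RR^\ell .
\]
\end{proposition}

\begin{proof}
It suffices to consider $u^a$. Write $M^a$ for its local mass, and put $\Psi(v)=v^\beta\1_{v>A}$. Let $s\in[t/2,t]$. By \eqref{massup} with $\lambda^2=t/s$, together with \eqref{mono}, the variable $M^a(t)$ is stochastically dominated by $M^{a'}(s)$, where $a'=2^\kappa a$. Average over $s$, and use \eqref{flux} and Proposition \ref{prop:mean}:
\begin{equation}\label{big}
\EE\Psi(M^a(t))\le\frac2t\int_{t/2}^t\EE\Psi(M^{a'}(s))\,ds\le\frac Ct\,e_{a'}(t/2)\le Ct^{-\nu}.
\end{equation}
For $0<\epsilon\le A$, choose $\lambda\ge1$ with $\lambda^{\kappa-\ell}\epsilon=A$. By \eqref{massup} and \eqref{big},
\[
\PP(M^a(t)>\epsilon)\le\PP\big(M^{\lambda^\kappa a}(t/\lambda^2)>A\big)\le C\lambda^{2\nu}t^{-\nu}\le C\epsilon^{-k_0}t^{-\nu}.
\]
Since $k>k_0$, the last two displays give $\EE\Theta_k(M^a(t))\le Ct^{-\nu}$. Finally,
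\[
\cM_x(u^a(t))\le C\int e^{-|y-x|}M^a(t,y)\,dy,
\]
and we conclude by Jensen's inequality and stationarity.
\end{proof}

\section{Tail asymptotic}\label{sec:tail}

\subsection*{Small initial data}
A small local mass is very unlikely to produce a peak in unit time, and it loses almost nothing.

\begin{proposition}\label{prop:small}
Let $k>1$, and suppose that $\cM_0(u_0)\le\epsilon<\infty$. Then
\begin{gather}
\PP\Big(\sup_{[1/2,1]\times B_1}u>1\Big)\le C\epsilon^k,\label{nopeak}\\
\ip{u_0}{p_1*\phi}-\EE\ip{u(1)}\phi\le C\Theta_k(\epsilon).\label{noloss}
\end{gather}
\end{proposition}

\begin{proof}
By monotone convergence we may take $u_0$ bounded. Since $p_1*\phi\le Ce^{-|\cdot|}$, we may also take $\epsilon$ small. Put $D=\frac12\log(1/\epsilon)$ and $K=2e\sqrt\epsilon\le1$. Choose a continuous $v_0$ with $u_0\1_{B_D}\le v_0\le u_0\1_{B_{D+1}}$. Then $\int v_0\le K/2$ and
\begin{equation}\label{far}
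\ip{u_0-v_0}{p_2+p_1*\phi}\le Ce^{-D^2/16}\le C\epsilon^{k+1}.
\end{equation}
Let $v_n\le u_n$ be the approximations with data $v_0$ and $u_0$. All bounds below are uniform in $n$.

Let $Y(t)=\int v_n(t)$, and let $\tau$ be the first time at which $Y=K$. For $t\le1$, apply Lemma \ref{lem:sup} to $S_{\sqrt t}\,v_n$, with $\zeta(s,y)=s\eta(y/L)$ and stopping time $1\wedge(\tau/t)$. Up to that time its mass is at most $t^{(\kappa-\ell)/2}K\le1$. Letting $L\to\infty$, we get
\[
\big\|\1_{t\le\tau}\|v_n(t)\|_{L^\infty}\big\|_m\le CKt^{-\ell/2}\qquad\text{for all }m\ge1 .
\]
By \eqref{HLS}, $\|\sigma_n(v_n)\|_\HH^2\le C\|v_n\|_{L^\infty}^{2\beta-2/q}K^{2/q}$ up to $\tau$. Hence
\[
\|\langle Y\rangle_{\tau\wedge1}\|_m\le CK^{2\beta}\int_0^1t^{-\ell(\beta-1/q)}dt\le CK^{2\beta},
\]
because $\ell(\beta-1/q)=\ell(\beta-1)+\alpha/2<1$. On $\{\tau\le1\}$ the martingale $Y$ has moved by at least $K/2$. For large $m$, Burkholder's inequality gives
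\begin{equation}\label{tau}
\PP(\tau\le1)\le CK^{2m(\beta-1)}\le C\epsilon^k .
\end{equation}

The process $\ip{u_n(t)-v_n(t)}{p_{2-t}}$ is a non-negative martingale. Its maximal inequality, with \eqref{far} and \eqref{tau}, shows that
\[
\PP\Big(\sup_{t\le1}\int_{B_3}u_n(t)\ge2K\Big)\le C\epsilon^k .
\]
Stop when this integral reaches $2K$, and apply Lemma \ref{lem:sup} with $\zeta(t,y)=t\eta(y)$. Markov's inequality bounds the probability in \eqref{nopeak}, for $u_n$, by $C\epsilon^k+CK^m$. Take $m\ge2k$ and let $n\to\infty$.

For \eqref{noloss}, stop the martingale $\ip{v_n(t)}{p_{1-t}*\phi}$ at $\tau\wedge1$. It is at most $K$ up to that time, so
\[
\ip{v_0}{p_1*\phi}\le\EE\big[K\wedge\ip{u_n(1)}\phi\big]+K\,\PP(\tau\le1).
\]
Use \eqref{far} and \eqref{tau}, and let $n\to\infty$ by bounded convergence.
\end{proof}

\subsection*{One-point estimates}

\begin{proposition}\label{prop:up}
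Every solution satisfies, for $t\ge2r^2$,
\begin{equation}\label{box}
\PP\Big(\sup_{[t-r^2/2,\,t]\times B(x,r)}u>r^{-\kappa}\Big)\le C(r^2/t)^\nu .
\end{equation}
In particular, for all $t,h>0$,
\begin{equation}\label{point}
\PP(u(t,x)>h)\le Ct^{-\nu}h^{-\theta_0}.
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Fix $k>k_0$. By the Markov property at time $t-1$ and \eqref{nopeak}, the probability in \eqref{box} is at most $C\,\EE\Theta_k(\cM_x(u(t-1)))$. Proposition \ref{prop:mass} bounds this by $Ct^{-\nu}$. For \eqref{point} take $h=r^{-\kappa}$; the bound is trivial when $t<2r^2$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $a>0$ and let $I\subset(0,\infty)$ be compact. There is $c=c(a,I)>0$ such that
\[
\PP(u^a(t,0)>h)\ge ch^{-\theta_0}\qquad\text{for all }t\in I,\ h\ge1 .
\]
\end{proposition}

\begin{proof}
By \eqref{mono}, $t^{\kappa/2}u^a(t,0)$ is stochastically non-decreasing in $t$. So it suffices to consider one time $t$ and large $h$. Constants may depend on $a$ and $t$. Since $e_a(0+)=a>e_a(t/2)$, there is $t_1\in(0,t/2)$ with $e_a(t_1)>e_a(t/2)$.

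Write $h=r^{-\kappa}$ and fix $k>\theta_0$. For $s\in[t_1,t]$, apply \eqref{noloss} to $S_ru^a$ from time $s/r^2$ on, and take expectations. With stationarity, Jensen's inequality and the monotonicity just mentioned, we obtain
\[
r^\kappa\big(e_a(s)-e_a(s+r^2)\big)\le C\,\EE\Theta_k(u^a(s,0)/h)\le C\,\EE\Theta_k(u^a(t,0)/h).
\]
Sum this over the $O(r^{-2})$ times $s=t_1+jr^2$ in $[t_1,t/2]$. The left-hand sides add up to at least $r^\kappa(e_a(t_1)-e_a(t/2))$. Thus
\[
\EE\Theta_k(u^a(t,0)/h)\ge cr^{\kappa+2}=ch^{-\theta_0}.
\]
For $\delta\in(0,1)$, split this expectation at the levels $\delta h$ and $h/\delta$. By \eqref{point},
\[
\EE\Theta_k(u^a(t,0)/h)\le C\big(\delta^{k-\theta_0}+\delta^{\theta_0-1}\big)h^{-\theta_0}+\delta^{-1}\PP(u^a(t,0)>\delta h).
\]
Since $1<\theta_0<k$, a small fixed $\delta$ gives $\PP(u^a(t,0)>\delta h)\ge c'h^{-\theta_0}$ for all large $h$.
\end{proof}

\section{Spatial asymptotic}\label{sec:space}

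Let $I$, $\theta$ and $u_R^*$ be as in Theorem \ref{thm:peak}, and put $t_0=\min I$. We write $h=r^{-\kappa}$, and fix $h_0\ge1$ so that $2r^2\le t_0$ for $h\ge h_0$. For $R\ge1$ and $h\ge h_0$, consider the grid
\[
\Lambda(R,h)=\{(t_0+jr^2,ry):j\in\ZZ,\ y\in\ZZ^\ell\}\cap(I\times B_R).
\]
It has about $(R/r)^\ell$ points if $I$ is a point, and about $r^{-2}(R/r)^\ell$ points otherwise. In both cases \eqref{thetas} gives
\begin{equation}\label{count}
|\Lambda(R,h)|\,h^{-\theta_0}\asymp R^\ell h^{-\theta}.
\end{equation}

\subsection{The upper bound}
The set $I\times\overline{B_R}$ is covered by $C|\Lambda(R,h)|$ boxes as in \eqref{box}, with $t\ge t_0$. Therefore every solution satisfies
\begin{equation}\label{upper}
\PP(u_R^*>h)\le C(I)\,R^\ell h^{-\theta},\qquad R,h\ge1 .
\end{equation}
For $h<h_0$ this holds after enlarging the constant.

\subsection{The lower bound}
The one-point lower bound does not suffice here, since the peaks could come in large clusters. The next two lemmas exclude this.

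\begin{lemma}\label{lem:decor}
There is $C_1$ with the following property. Let $u$ be a solution, $t_1,t_2\in(0,1]$ and $D\ge1$. Suppose that $\rho:=(C_1D/|x_1-x_2|)^\alpha\le1$. Let $\xi_i=\chi_i(u(t_i,x_i))$, where the functions $\chi_i:\RR\to[0,1]$ are $1$-Lipschitz. Then
\[
\EE[\xi_1\xi_2]\le(\EE\xi_1\,\EE\xi_2)^{\frac1{1+\rho}}+Ce^{-D^2/32}\big(\cM_{x_1}(u_0)+\cM_{x_2}(u_0)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $O_i=B(x_i,2D)$. We first check that, for $C_1$ large,
\begin{equation}\label{corr}
|\ip{f_1}{f_2}_\HH|\le\rho\,\|f_1\|_\HH\|f_2\|_\HH\qquad\text{if $f_i$ is supported in }O_i .
\end{equation}
For white noise the left-hand side vanishes. For the Riesz kernel, scale to $D=1$. The kernel may then be replaced by
\[
G(y_1,y_2)=\eta\big(\tfrac{y_1-x_1}2\big)\,\eta\big(\tfrac{y_2-x_2}2\big)\,|y_1-y_2|^{-\alpha}.
\]
The derivatives of $G$ of each order are $O(|x_1-x_2|^{-\alpha})$, so
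\[
|\hat G(\omega_1,\omega_2)|\le C|x_1-x_2|^{-\alpha}(1+|\omega_1|)^{-2\ell}(1+|\omega_2|)^{-2\ell}.
\]
Since $\|f\|_\HH^2=c\int|\hat f(\omega)|^2|\omega|^{\alpha-\ell}d\omega$, the Cauchy--Schwarz inequality gives \eqref{corr}.

Thus the Gaussian spaces generated by the noise in $O_1$ and in $O_2$ have correlation at most $\rho$. Nelson's hypercontractivity theorem \cite[Chapter 5]{Ja} then states that
\begin{equation}\label{nelson}
\EE|X_1X_2|\le\|X_1\|_{1+\rho}\|X_2\|_{1+\rho}
\end{equation}
whenever $X_i$ is measurable with respect to the noise in $O_i$.

By Proposition \ref{prop:wp}, it suffices to prove the lemma for $u_n$ with bounded $u_0$, uniformly in $n$. Let $v_i$ be the mild solution with datum $u_0$ and coefficient $\1_{O_i}(y)\sigma_n(v)$. It depends only on the noise in $O_i$ and has mean $p_t*u_0$. It is non-negative, by Lemma \ref{lem:kato} applied to $0$ and $v_i$ on larger and larger balls. The same lemma, applied in $O_i$, gives
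\[
\EE|u_n-v_i|(t_i,x_i)\le\delta:=Ce^{-D^2/16}\big(\cM_{x_1}(u_0)+\cM_{x_2}(u_0)\big).
\]
We may assume that $\delta\le1$. Use \eqref{nelson} with $X_i=\chi_i(v_i(t_i,x_i))\in[0,1]$:
\[
\EE[\xi_1\xi_2]\le\big((\EE\xi_1+\delta)(\EE\xi_2+\delta)\big)^{\frac1{1+\rho}}+2\delta
\le(\EE\xi_1\,\EE\xi_2)^{\frac1{1+\rho}}+5\sqrt\delta .\qedhere
\]
\end{proof}

From now on, $\chi(v)=1\wedge(v-1)_+$.

\begin{lemma}\label{lem:two}
There is $\omega>\ell+2$ with the following property. Let $u$ be a solution and $2\le T\le T_1\le T_2$. Put $\xi_i=\chi(u(T_i,x_i))$ and $L=|x_1-x_2|+\sqrt{T_2-T_1}$. Then
\[
\EE[\xi_1\xi_2]\le CT^{-\nu}\big((1+L)^{-\omega}+T^{-\nu}\big).
\]
\end{lemma}

\begin{proof}
Since $2\nu=\kappa+2>\ell+2$, there is $\delta\in(0,1)$ with $\omega:=2\nu(1-\delta)>\ell+2$. By \eqref{point}, $\EE\xi_i\le CT^{-\nu}$, so we may take $L$ large. Put
\[
\lambda=\min\{L^{1-\delta},\sqrt{T/2}\}\ge1 .
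\]
It is enough to prove that $\EE[\xi_1\xi_2]\le CT^{-\nu}\lambda^{-2\nu}$. If $T_2-T_1\ge\lambda^2/2$, this follows from the Markov property at $T_1$, because \eqref{point} is uniform in the initial datum.

Otherwise $|x_1-x_2|\ge L/2$. Put $s=T_2-\lambda^2\ge T/2$ and
\[
\tilde u(t,y)=\lambda^\kappa u(s+\lambda^2t,\lambda y),\qquad
\epsilon=\sum_{i=1}^2\cM_{x_i/\lambda}(\tilde u(0)),\qquad \Pi_i=\EE[\xi_i\mid\cF_s].
\]
For $\tilde u$, both observation times lie in $[1/2,1]$. Fix $k>k_0$. By \eqref{point}, \eqref{nopeak} and Proposition \ref{prop:mass}, respectively,
\begin{equation}\label{three}
\Pi_i\le C\lambda^{-2\nu},\qquad \Pi_1\le C(1\wedge\epsilon^{2k}),\qquad
\EE\Theta_k(\epsilon)\le CT^{-\nu}\lambda^{2\nu}.
\end{equation}
Apply Lemma \ref{lem:decor} to $\tilde u$, conditionally on $\cF_s$, with $\chi_i=\chi(\lambda^{-\kappa}\,\cdot)$ and $D=L^{\delta/2}$. The rescaled distance is at least $L^\delta/2$. Hence $\rho\le CL^{-\alpha\delta/2}$, and in particular $\lambda^\rho\le C$. Since also $\EE[\xi_1\xi_2\mid\cF_s]\le\Pi_1$, we get
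\[
\EE[\xi_1\xi_2\mid\cF_s]\le(\Pi_1\Pi_2)^{\frac1{1+\rho}}+\min\{\Pi_1,Ce^{-D^2/32}\epsilon^{1/2}\}.
\]
By \eqref{three}, the first term is at most
\[
(\Pi_1\Pi_2)^{1/2}(C\lambda^{-2\nu})^{\frac{1-\rho}{1+\rho}}\le C\lambda^{-2\nu}(\Pi_1+\Pi_2).
\]
Bounding the minimum by the geometric mean, we see that the second term is at most $Ce^{-D^2/64}\Theta_k(\epsilon)$. Taking expectations,
\[
\EE[\xi_1\xi_2]\le CT^{-\nu}\big(\lambda^{-2\nu}+e^{-L^\delta/64}\lambda^{2\nu}\big).
\]
As $\lambda\le L$, this is the required bound.
\end{proof}

We now take $u=u^a$, and let constants depend on $a$ and $I$. For $z\in I\times\RR^\ell$ and $h\ge h_0$, put $\xi_h(z)=\chi(u^a(z)/h)$. By Propositions \ref{prop:up} and \ref{prop:low},
\begin{equation}\label{first}
\EE\xi_h(z)\asymp h^{-\theta_0}.
\end{equation}
Define
\[
N=\sum_{z\in\Lambda(R,h)}\xi_h(z),\qquad\mu=R^\ell h^{-\theta}.
\]
Then $N>0$ implies $u_R^*>h$, and $\EE N\asymp\mu$ by \eqref{count}. Apply Lemma \ref{lem:two} to $S_ru^a$ with $T=t_0/r^2$, so that $T^{-\nu}\asymp h^{-\theta_0}$. Since $\omega>\ell+2$, the function $(1+|y|+\sqrt{|j|})^{-\omega}$ is summable over $(j,y)\in\ZZ^{1+\ell}$. Hence
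\begin{equation}\label{second}
\EE N^2\le C(\mu+\mu^2),\qquad \PP(N>0)\ge\frac{(\EE N)^2}{\EE N^2}\ge c\,(1\wedge\mu).
\end{equation}

For distant points we need a sharper bound. Let $R$ be large, let $h,h'\in[h_0,R^{2\ell/\theta}]$, and let $z,z'\in I\times\RR^\ell$ be at spatial distance at least $\sqrt R$. After a fixed rescaling that brings $I$ into $(0,1]$, use Lemma \ref{lem:decor} with $D=R^{1/4}$. Then $\rho\le CR^{-\alpha/4}$, while the means in \eqref{first} are bounded below by a fixed power of $1/R$. It follows that
\begin{equation}\label{distant}
\operatorname{Cov}\big(\xi_h(z),\xi_{h'}(z')\big)\le CR^{-\alpha/5}\,\EE\xi_h(z)\,\EE\xi_{h'}(z').
\end{equation}
By Lemma \ref{lem:two}, the pairs at spatial distance less than $\sqrt R$ contribute at most $C(\mu+\mu^2R^{-\ell/2})$ to the variance of $N$. Chebyshev's inequality now gives
\begin{equation}\label{lower}
\PP(u_R^*\le h)\le\PP(N=0)\le C\big(R^{-\ell}h^\theta+R^{-\alpha/5}\big),\qquad h_0\le h\le R^{\ell/\theta}.
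\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Theorems \ref{thm:wp} and \ref{thm:tail}]
Theorem \ref{thm:tail} follows from Propositions \ref{prop:up} and \ref{prop:low}, by comparison with $u^a$ for $a=\inf u_0$. The first part of Theorem \ref{thm:wp} is contained in Propositions \ref{prop:wp} and \ref{prop:mean}.

Put $U=\lim_{a\to\infty}u^a(1,\cdot)$. The bound \eqref{upper} is uniform in $a$. By the compactness principle, $U$ is continuous and the convergence is locally uniform. The field $U$ is stationary, and $0<\EE U(0)<\infty$ by Propositions \ref{prop:low} and \ref{prop:mean}. If $u_0\ge a>0$, then, with respect to the rescaled noise,
\[
u^{\lambda^\kappa a}(1,\cdot)\le S_\lambda u(1,\cdot)\le U .
\]
Taking $\lambda=\sqrt t\to\infty$ proves the convergence in law and the convergence of the means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peak}]
For the lower bounds we may replace $u$ by $u^a$, where $a=\inf u_0$. Part (i) follows from \eqref{upper} and \eqref{second}, the range $1\le h<h_0$ being covered by monotonicity in $h$.

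The boundedness in probability in (ii) follows from \eqref{upper} and \eqref{lower}. For the almost sure limit, use the same bounds with $R=2^j$ and $h=R^{\ell/\theta\pm\epsilon}$. They are summable in $j$, so the Borel--Cantelli lemma and the monotonicity of $u_R^*$ in $R$ give the claim.

The integral in (iii) converges if and only if $\sum_j2^{j\ell}f(2^j)^{-\theta}$ does. In that case \eqref{upper} shows that $\sum_j\PP(u^*_{2^{j+1}}>\epsilon f(2^j))<\infty$ for every $\epsilon>0$. So the upper limit is $0$.

Suppose that the series diverges. Fix $K>0$ and put
\[
h_j=\max\{Kf(2^j),2^{j\ell/\theta}\},\qquad\mu_j=2^{j\ell}h_j^{-\theta}\le1\qquad(j\ge1).
\]
Then $\sum_j\mu_j=\infty$. We can therefore choose a set $J$ of large integers, all of the same parity, such that $\mu_j\ge j^{-2}$ on $J$ and $\sum_{j\in J}\mu_j=\infty$. For $j\in J$, let $N_j$ be the sum of $\xi_{h_j}(t,x)$ over the points of $\Lambda(2^j,h_j)$ with $|x|\ge2^{j-1}$. By \eqref{first} and \eqref{second}, $\EE N_j\asymp\mu_j$ and $\EE N_j^2\le C\mu_j$. For $i<j$ in $J$, estimate \eqref{distant} applies with $R=2^j$ and gives $\operatorname{Cov}(N_i,N_j)\le C2^{-j\alpha/5}$.

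The sums $\Sigma_n=\sum_{j\in J,\,j\le n}N_j$ thus satisfy $\EE\Sigma_n\to\infty$ and $\operatorname{Var}\Sigma_n\le C(1+\EE\Sigma_n)$. They tend to infinity in probability, and hence almost surely, because they increase. So $u^*_{2^j}>Kf(2^j)$ for infinitely many $j$. Since $K$ is arbitrary, the upper limit is infinite.
\end{proof}

\end{document}
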